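# Hybrid $k$-Clustering in Fixed Dimension: A Subexponential Scheme with a Nearly Tight Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid $k$-Clustering asks for $k$ balls of radius $r$ in $\mathbb R^d$ that minimize the total distance from $n$ given points to their union. The known $(1+\varepsilon,1+\varepsilon)$-bicriteria approximations take time at least exponential in $k$, even in the plane. For every fixed $d$ we give a deterministic one with running time $O(n\log n)+(1/\varepsilon)^{O(W)}$, where $W=\sqrt k$ for $d=2$ and
$$W=\min\Big\{k,\ k^{1-1/d}+(k/\varepsilon)^{\frac{d-1}{d+1}}\Big\}\qquad\text{for } d\ge3 .$$
Every term of this expression is necessary under the Exponential Time Hypothesis (ETH). For small constant $\varepsilon$, the optimal dependence on $k$ is $2^{\Theta(k^{1-1/d})}$. For $\varepsilon=k^{-\theta}$, with any rational $\theta>0$, the exponent is optimal up to polylogarithmic factors.

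## 1 Introduction

Consider a field with $k$ sprinklers, each watering a disk of radius $r$. A plant outside all the disks needs a channel from the nearest watered spot, and we wish to place the sprinklers so that the channels are as short as possible in total. Fomin, Golovach, Inamdar, Saurabh and Zehavi [13] introduced this objective. For a point $p$ and a finite set $F$, let $\mathrm{dist}_r(p,F)=\max\{\mathrm{dist}(p,F)-r,0\}$, where distances are Euclidean.

> **Hybrid $k$-Clustering**
>
> **Input.** A multiset $P$ of $n$ points in $\mathbb R^d$, an integer $k\ge1$, and a radius $r\ge0$.
>
> **Task.** Among all $F\subset\mathbb R^d$ with $|F|\le k$, minimize $\mathrm{cost}_r(P,F)=\sum_{p\in P}\mathrm{dist}_r(p,F)$.

We write $\mathrm{OPT}_r$ for the minimum. The case $r=0$ is $k$-Median, and the least $r$ with $\mathrm{OPT}_r=0$ is the $k$-Center radius.

### 1.1 Our Result and Techniques

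An *$(\alpha,\beta)$-approximation* is a set $F$ of at most $k$ centers with $\mathrm{cost}_{\beta r}(P,F)\le\alpha\,\mathrm{OPT}_r$. The main theorem of [13] computes a $(1+\varepsilon,1+\varepsilon)$-approximation in time $2^{(kd/\varepsilon)^{O(1)}}n^{O(1)}$. Gadekar and Inamdar [15] improved this to $2^{O(k\log k\cdot\varepsilon^{-5}\log^2(1/\varepsilon))}n^{O(1)}$. Both algorithms are randomized.

For $k$-Center in fixed dimension, the approximation scheme of Agarwal and Procopiuc [1] needs only $O(n\log k)+(k/\varepsilon)^{O(k^{1-1/d})}$ time. This is close to optimal.

**Proposition 1** (Blank et al. [7, Theorem 2 and Remark 3]). *Assume ETH. Then $k$-Center in $\mathbb R^d$ has no approximation scheme running in time $(k/\varepsilon)^{o(k^{1-1/d})}n^{O(1)}$. Moreover, for some constant $\varepsilon_0>0$, planar $k$-Center has no $(1+\varepsilon_0)$-approximation running in time $2^{o(\sqrt k)}n^{O(1)}$.*

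This leads to the question we study. *Is subexponential time possible for the hybrid objective too, and what is the right exponent as a function of $k$ and $\varepsilon$?* Define
$$W=W_d(k,\varepsilon)=\begin{cases}\sqrt k& d=2,\\ \min\big\{k,\ k^{1-1/d}+(k/\varepsilon)^{\frac{d-1}{d+1}}\big\}& d\ge3.\end{cases}$$
Throughout the paper $d$ is fixed, and hidden constants may depend on it.

**Theorem 2.** *Let $d\ge2$ and $0<\delta\le\varepsilon\le1/2$. A $(1+\varepsilon,1+\delta)$-approximation for Hybrid $k$-Clustering in $\mathbb R^d$ can be computed deterministically in time $O(n\log n)+(1/\delta)^{O(W)}$.*

The radius violation $\delta$ affects only the base of the exponential. For $d\ge3$ there are three regimes.

| Accuracy | Order of $W$ |
|---|---|
| $\varepsilon\ge k^{-1/d}$ | $k^{1-1/d}$ |
| $k^{-2/(d-1)}\le\varepsilon\le k^{-1/d}$ | $(k/\varepsilon)^{(d-1)/(d+1)}$ |
| $\varepsilon\le k^{-2/(d-1)}$ | $k$ |

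All three are inherent in the problem.

**Theorem 3.** *Assume ETH.*

*(a) For every $d\ge2$ there is $\varepsilon_0>0$ such that no algorithm computes a $(1+\varepsilon_0,1+\varepsilon_0)$-approximation in $\mathbb R^d$ in time $2^{o(k^{1-1/d})}n^{O(1)}$.*

*(b) For every $d\ge3$ there is a constant $c$ with the following property. For every rational $\theta\ge1/d$, no algorithm computes a $(1+\varepsilon,1+\varepsilon)$-approximation in $\mathbb R^d$ with $\varepsilon=k^{-\theta}$ in time $2^{W/\log^c k}\,n^{O(1)}$.*

Decreasing $\varepsilon$ only makes the task harder, so (a) covers the plane and the first regime, and (b) covers the other two. The exponents in the two theorems differ by a factor polylogarithmic in $1/\varepsilon$. In particular, the running time of [1] extends to the hybrid objective in the plane, but under ETH it does not extend in any higher dimension.

The algorithm cuts an unknown good solution by a random cube, guesses a few of its centers, and recurses on both sides. Points within distance $O(r)$ of their center may have cost zero, so we must keep their centers. We show that this requires only $O(k^{1-1/d})$ centers. For the other points, we can afford to approximate the distance to the solution on the boundary of the cube, with additive error $\varepsilon$ if the cube has unit size. To do so we keep the $O(kh)$ centers within distance $h$ of the boundary. A convexity argument shows that $O((\varepsilon h)^{-(d-1)/2})$ further centers suffice. Balancing these two numbers gives the second term of $W$.

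The lower bound realizes this balance. It encodes Max Cut by a tightly packed bundle of wires, in which consecutive centers of one wire are much farther apart than neighboring wires are. The difficulty is to permute the wires without letting them interact. The condition for non-interaction turns out to be a strict form of Kantorovich duality for optimal transport with quadratic cost. We may therefore move the wires by gradients of convex functions, and for $d\ge3$ this is enough to build a permutation network.

### 1.2 Related Problems

**Clustering in fixed dimension.** Charging a detour against the probability of being cut goes back, for $k$-Median, to Arora, Raghavan and Rao [3]. Cohen-Addad, Karthik, Saulpic and Schwiegelshohn [8] approximate $k$-Median in time $2^{\tilde O(\varepsilon^{1-d})}n\,\mathrm{polylog}\,n$ and prove a nearly matching lower bound for the discrete problem. Their bounds concern $\varepsilon$ alone. Kar, Roy and Sahu [18] give a subexponential scheme for a fair version of $k$-Center. Cohen-Addad, de Mesmay, Rotenberg and Roytman [9] rule out exact $n^{o(k)}$-time algorithms for discrete $k$-Median in $\mathbb R^4$ under ETH. We borrow their idea of representing an edge by the center of an empty ball.

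**Separators.** Our random cube follows Smith and Wormald [23] and Har-Peled [16]. The Voronoi separators of Bhattiprolu and Har-Peled [6] add new centers, which we cannot afford. Claim 7 adapts Dudley's approximation of convex bodies [11], using Minty's parametrization of monotone maps [21]. In the plane, for small $\varepsilon$, we call the algorithm of Marx and Pilipczuk [20].

**Coresets and routing.** Our preprocessing combines exponential grids [17] with heavy cells [14]. A coreset for the hybrid objective appears in [15]. The combinatorial part of our routing is classical [2, 4, 24], and similar routing underlies the geometric lower bounds of [5, 19].

## 2 Subexponential Bicriteria Approximation Scheme in Euclidean Spaces

We work in the real RAM with floors and square roots. It suffices to compute a $(1+O(\varepsilon),1+O(\delta))$-approximation, since $\varepsilon$ and $\delta$ can then be rescaled. Let $B(x,\lambda)$ denote a closed ball. A *$\lambda$-cell* is a set $\lambda z+[0,\lambda)^d$ with $z\in\mathbb Z^d$, and $\lambda z$ is its *corner*. Let $F^\star$ denote an optimal solution of minimum cardinality.

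**Observation 4.** *There is a constant $\kappa$ such that, if $r>0$, every $r$-cell contains fewer than $\kappa$ points of $F^\star$.*

*Proof.* The cell lies in a ball $B(o,a)$ with $a=\sqrt d\,r$. Let $Q$ be a set of $O(1)$ points such that every point of $B(o,a+r)$ is within distance $r$ of $Q$. Points of that ball have cost zero with respect to $Q$. Any other point $p$ satisfies
$$\mathrm{dist}(p,Q)\le\|p-o\|-(a+r)+r\le\|p-c\|$$
for every $c$ in the cell. So replacing the centers in the cell by $Q$ does not increase the cost, and we may take $\kappa=|Q|+1$. ∎

Call a set *sparse* if it has at most $\kappa$ points in every $r$-cell.

### 2.1 Preprocessing

**Step 1. Bounding the radius.** In time $O(n\log n)$, compute a 2-approximate $k$-Center solution [12], and let $\varrho$ be its radius. If $r\ge\varrho$, this solution has cost zero and we return it. Otherwise $\varrho>0$ and $n\ge2$.

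Suppose that $r<r_0:=\delta\varrho/n$. Then $\mathrm{OPT}_r\ge\varrho/2-r\ge\varrho/4$. We replace $r$ by $r_0$, which does not increase the optimum. Shrinking the balls of the final solution back to the original radius costs $O(nr_0)=O(\delta)\,\mathrm{OPT}_r$. Hence we may assume that $\delta\varrho/n\le r<\varrho$.

**Step 2. Discretizing points and centers.** Let $r'=(1+\delta)r$, and let $\eta$ be the largest power of two with $\eta\le\delta/(3\sqrt d)$.

**Lemma 5.** *For some $M=(k\log n/\delta)^{O(1)}$, one can compute in time $O(n\log n)+M^{O(1)}$ a multiset $\hat P$ and a set $\mathcal C\subset\eta r\mathbb Z^d$, each with at most $M$ distinct points, such that:*

1. *some sparse $\hat F\subseteq\mathcal C$ with $|\hat F|\le k$ has $\mathrm{cost}_{r'}(\hat P,\hat F)\le(1+2\delta)\mathrm{OPT}_r$;*
2. *every $F$ satisfies $\mathrm{cost}_{(1+2\delta)r}(P,F)\le\mathrm{cost}_{r'}(\hat P,F)+\delta\,\mathrm{OPT}_r$.*

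*Proof.* The *levels* are the numbers $r,2r,4r,\dots$, up to the first one that is at least $2n\varrho$. There are $O(\log(n/\delta))$ of them. Every point of $P$ is within distance $r+\mathrm{OPT}_r\le2n\varrho$ of $F^\star$.

At each level $\lambda$, mark the $5^dk$ most populated $\lambda$-cells, or all nonempty cells if there are fewer. The balls $B(c,2\lambda)$ with $c\in F^\star$ meet at most $5^dk$ cells. Hence the number of points in unmarked cells is at most the number of points with $\mathrm{dist}(p,F^\star)>2\lambda$. At the top level this number is zero. Let $\lambda(p)$ be the least level at which the cell of $p$ is marked, and put $e_p=\lambda(p)-r$. Summing over levels,
$$\sum_p e_p=\sum_\lambda\lambda\cdot|\{p:\lambda(p)>\lambda\}|\le\sum_p\ \sum_{\lambda:\,2\lambda<\mathrm{dist}(p,F^\star)}\lambda\le\mathrm{OPT}_r. \tag{1}$$

Let $\hat p$ be the corner of the $\eta\lambda(p)$-cell containing $p$, and let $\hat P$ be the multiset of these corners. Each marked cell contributes at most $\eta^{-d}$ distinct corners. Since $\|p-\hat p\|\le\delta(r+e_p)/3$, item 2 follows from (1).

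Let $\mathcal C$ be the union of the sets $\eta\lambda\mathbb Z^d\cap B(\hat p,2\lambda)$ over all $\hat p\in\hat P$ and all levels $\lambda$. Each of these sets has $O(\eta^{-d})$ points. For $c\in F^\star$, let $\lambda(c)$ be the least level $\lambda$ such that some $p\in P$ has $\lambda(p)\le\lambda$ and $\|p-c\|\le\lambda$. It exists because $c$ is the nearest center of some point. Let $\hat c$ be the corner of the $\eta\lambda(c)$-cell containing $c$. Then $\hat c\in\mathcal C$, and we set $\hat F=\{\hat c:c\in F^\star\}$.

The grids are nested, so $\hat c$ either lies in the $r$-cell of $c$ or is the corner of an $r$-cell. By Observation 4, $\hat F$ is sparse.

If $c$ is the center nearest to $p$, then
$$\lambda(c)\le\max\{\lambda(p),2\|p-c\|\}\le2r+e_p+2\,\mathrm{dist}_r(p,F^\star).$$
Also $\|\hat p-\hat c\|\le\|p-c\|+\frac\delta3(\lambda(p)+\lambda(c))$. Therefore
$$\mathrm{dist}_{r'}(\hat p,\hat F)\le(1+\delta)\,\mathrm{dist}_r(p,F^\star)+\delta e_p,$$
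and item 1 follows from (1).

The cells of the top level are found by sorting. Each further level takes linear time, by splitting the cells and using linear-time selection. Equal corners are merged by sorting. Finally, $n\log(n/\delta)=O(n\log n+\delta^{-2})$. ∎

We store $\hat P$ as a weighted set and assume $M\ge k/\delta$. For the rest of this section, $\mathrm{cost}$ means $\mathrm{cost}_{r'}$.

### 2.2 Main Algorithm

Let $\tau=5^{-d}/2$, and let $m_0$ be a sufficiently large constant. The algorithm branches over the separators supplied by the following lemma, which is proved in Section 2.3.

**Lemma 6.** *Let $m\ge m_0$, $0<\gamma\le1$ and $A=(m/\gamma)^{\frac{d-1}{d+1}}$. In time $(1/\delta)^{O(m^{1-1/d})}M^{O(A)}$ one can list a family $\mathcal S(m,\gamma)$ of pairs $(K,S)$, where $K$ is a cube and $S\subseteq\mathcal C$, with the following property.*

*For all $X\subseteq\hat P$, all $F'\subseteq\mathcal C$ and all sparse $F\subseteq\mathcal C$ of size $m$, the family contains a pair with $S\subseteq F$ such that $F_1=(F\setminus S)\cap K$ and $F_2=(F\setminus S)\setminus K$ each have at most $(1-\tau)m$ points, and*
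$$\mathrm{cost}(X\cap K,\,F'\cup S\cup F_1)+\mathrm{cost}(X\setminus K,\,F'\cup S\cup F_2)\le(1+\gamma)\,\mathrm{cost}(X,F'\cup F). \tag{2}$$

In a recursive call, $X$ is the set of points to be served, $F'$ is the set of centers already opened, and $m$ is the remaining budget. Put $\gamma_m=\frac\tau2\,\varepsilon\sqrt{m/k}$.

> **Algorithm 1.** $\mathtt{Solve}(X,F',m)$
>
> 1. If $m<m_0$, the candidates are all subsets of $\mathcal C$ of size at most $m$.
> 2. Otherwise, the candidates are $\emptyset$ and the sets
> $$S\ \cup\ \mathtt{Solve}(X\cap K,F'\cup S,m_1)\ \cup\ \mathtt{Solve}(X\setminus K,F'\cup S,m_2),$$
> over all $(K,S)\in\mathcal S(m,\gamma_m)$ and all integers $0\le m_1,m_2\le(1-\tau)m$ with $|S|+m_1+m_2=m$.
> 3. Return a candidate $\tilde F$ that minimizes $\mathrm{cost}(X,F'\cup\tilde F)$.

We run $\mathtt{Solve}(\hat P,\emptyset,m)$ for $m=1,\dots,k$ and keep the best answer.

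### 2.3 Analysis

**Invariant.** *For $m\le k$, the set $\tilde F=\mathtt{Solve}(X,F',m)$ has at most $m$ points, and every sparse $F\subseteq\mathcal C$ of size $m$ satisfies*
$$\mathrm{cost}(X,F'\cup\tilde F)\le e^{\varepsilon\sqrt{m/k}}\,\mathrm{cost}(X,F'\cup F).$$

**Proof of Correctness.** We use induction on $m$. The size bound and the case $m<m_0$ are immediate. Otherwise, consider the pair given by Lemma 6, with $m_i=|F_i|$. The sets $F_1$ and $F_2$ are sparse. By induction and (2), the corresponding candidate has cost at most
$$e^{\varepsilon\sqrt{(1-\tau)m/k}}\,(1+\gamma_m)\,\mathrm{cost}(X,F'\cup F).$$
Since $\sqrt{1-\tau}\le1-\tau/2$, the invariant follows. ∎

It remains to prove Lemma 6 and to bound the running time. We first show that a few centers approximate the distance function on the boundary of a cube.

**Claim 7.** *Let $F$ be finite, let $K$ be a cube of side at most $4R$ that contains a point of $F$, and let $\sigma>0$. There is $S\subseteq F$ of size $O((1+R/\sigma)^{d-1})$ such that $\mathrm{dist}(x,S)^2\le\mathrm{dist}(x,F)^2+\sigma^2$ for all $x\in\partial K$.*

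*Proof.* We treat each facet separately. Put the origin in the facet, and let $\pi$ be the orthogonal projection onto its hyperplane. For $x$ in the facet, let $c(x)$ be a nearest point of $F$, and put $z(x)=x+\pi c(x)$. All points $z(x)$ lie in a $(d-1)$-dimensional ball of radius $O(R)$. Partition this ball into $O((1+R/\sigma)^{d-1})$ pieces of diameter at most $\sigma$. For each piece that contains some $z(x')$, choose one such $x'$ and add $c(x')$ to $S$.

Given $x$, let $x'$ be the point chosen for the piece of $z(x)$, and write $c=c(x)$ and $c'=c(x')$. Since $\|x'-c\|\ge\|x'-c'\|$,
$$\begin{aligned}\|x-c'\|^2-\|x-c\|^2&\le\|x-c'\|^2-\|x-c\|^2+\|x'-c\|^2-\|x'-c'\|^2\\&=2\langle x-x',\pi c-\pi c'\rangle\le\|z(x)-z(x')\|^2\le\sigma^2.\qquad∎\end{aligned}$$

*Proof of Lemma 6.* Write $K(o,t)=\{x:\|x-o\|_\infty\le t\}$.

**The cube.** Among the cubes $K(o,R)$ with $o\in F$ that contain at least $\tau m$ points of $F$, take a smallest one. Sparsity gives $\tau m\le\kappa(2R/r+2)^d$. As $m_0$ is large, there is a constant $c_1>0$ with
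$$R\ge c_1rm^{1/d}\ge r. \tag{3}$$
Split $K(o,2R)$ into $5^d$ cubes of side $4R/5$. By the minimality of $R$, each contains fewer than $\tau m$ points of $F$, so $K(o,2R)$ contains at most $m/2$ of them.

Choose $t\in[R,2R]$ uniformly at random and let $K=K(o,t)$. For every $t$, both $F\cap K$ and $F\setminus K$ have at most $(1-\tau)m$ points.

**The centers.** Let $Z(w)$ be the set of $c\in\mathcal C$ with $\big|\|c-o\|_\infty-t\big|\le w$. Put $h=AR/m$ and $\sigma^2=\gamma hR/4$. Define
$$S_0=F\cap Z(3r),\qquad S_1=F\cap Z(h),$$
let $S_2$ be the set from Claim 7, and let $S=S_0\cup S_1\cup S_2$. Then $\mathbb E|S_0|\le6mr/R$ and $\mathbb E|S_1|\le2A$. Also $|S_2|=O(A)$, because $(R/\sigma)^2=4m/(\gamma A)=4A^{2/(d-1)}$.

Every $x\in\partial K$ satisfies
$$\mathrm{dist}(x,S)\le\mathrm{dist}(x,F)+\gamma R/8. \tag{4}$$
Indeed, if $\mathrm{dist}(x,F)\le h$, then a nearest center of $x$ lies in $S_1$. Otherwise Claim 7 bounds the error by $\sigma^2/(2h)=\gamma R/8$.

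**The cost.** For $p\in X$, fix a nearest center $c\in F'\cup F$, and let $\ell=\|p-c\|$. The cost of $p$ on the left side of (2) is at least its original cost. It can be larger only if $c\in F$ and exactly one of $p$ and $c$ lies in $K$. In that event $t$ lies between $\|p-o\|_\infty$ and $\|c-o\|_\infty$, which has probability at most $\ell/R$. Suppose that the event occurs.

*Case 1: $\ell\le3r$.* Then $c\in S_0$, and the cost of $p$ does not change.

*Case 2: $\ell>3r$.* The segment $pc$ meets $\partial K$ in a point $x$. By (4),
$$\mathrm{dist}(p,S)\le\|p-x\|+\|x-c\|+\gamma R/8=\ell+\gamma R/8.$$
The expected increase for $p$ is therefore at most $\gamma\ell/8$. Since $r'\le3r/2<\ell/2$, this is at most $\gamma(\ell-r')/4$.

The total expected increase is thus at most $\frac\gamma4\,\mathrm{cost}(X,F'\cup F)$. By Markov's inequality and a union bound over three events, some $t$ satisfies (2) together with $|S_0|\le s:=24mr/R$ and $|S_1|\le8A$.

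**The list.** We try all $o\in\mathcal C$ and all values $R=\|c-o\|_\infty$, $c\in\mathcal C$, that satisfy (3). As $t$ ranges over $[R,2R]$, the pair of sets $K\cap(\hat P\cup\mathcal C)$ and $Z(3r)$ takes $O(M)$ values, and we try one $t$ for each. There are $M^{O(A)}$ choices for $S_1\cup S_2$.

For $S_0$ we try all subsets of $Z=Z(3r)$ of size at most $s$. Put $u=R/(c_1rm^{1/d})\ge1$. Since $\mathcal C\subset\eta r\mathbb Z^d$,
$$|Z|=O\big((R/r)^{d-1}\eta^{-d}\big)=O\big(u^{d-1}\eta^{-d}m^{1-1/d}\big),\qquad s=O\big(m^{1-1/d}/u\big).$$
For any $y\in(0,1]$, the number of such subsets is at most $y^{-s}(1+y)^{|Z|}$. With $y=(\eta/u)^d$, its logarithm is at most
$$sd\ln(u/\eta)+y|Z|=O\big(m^{1-1/d}\log(1/\delta)\big).\qquad∎$$

**Lemma 8.** *Let $A=(k/\varepsilon)^{\frac{d-1}{d+1}}$. In time $(1/\delta)^{O(k^{1-1/d})}M^{O(A)}$, the algorithm finds a set $\tilde F$ of at most $k$ centers with $\mathrm{cost}(\hat P,\tilde F)\le e^\varepsilon\,\mathrm{cost}(\hat P,\hat F)$.*

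*Proof.* The cost bound is the invariant for $m=|\hat F|$. In a call with budget $m\ge m_0$, the local work and the number of recursive calls are at most
$$(1/\delta)^{O(m^{1-1/d})}\,M^{O\left((\sqrt{mk}/\varepsilon)^{(d-1)/(d+1)}\right)}.$$
A call with $m<m_0$ takes time $M^{O(1)}$. Along a branch of the recursion, the budget is multiplied by at most $1-\tau$ in each step. Hence both exponents sum as geometric series. ∎

For the plane we also need a special case of the Disjoint Network Coverage theorem.

**Proposition 9** (Marx and Pilipczuk [20]). *Let $G$ be an edge-weighted planar graph and let $\mathcal C\subseteq V(G)$. Suppose we are given clients, each with a vertex, a sensitivity and a prize. A set $F\subseteq\mathcal C$ collects the prize of a client if its distance to the client's vertex is at most the sensitivity. A set of $k$ vertices of $\mathcal C$ collecting the largest total prize can be found in time $|\mathcal C|^{O(\sqrt k)}$ times a polynomial in the input size.*

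For $d=2$ this lets us minimize $\mathrm{cost}(\hat P,F)$ over $F\subseteq\mathcal C$, $|F|\le k$, in time $M^{O(\sqrt k)}$. Let $G$ be the arrangement of all segments between $\hat P$ and $\mathcal C$, with Euclidean edge lengths. Suppose $p\in\hat P$ has multiplicity $w$ and distances $\ell_1\le\ell_2\le\cdots$ to the points of $\mathcal C$. For each $j<|\mathcal C|$, place at $p$ a client with sensitivity $\ell_j$ and prize $w(\max\{\ell_{j+1},r'\}-\max\{\ell_j,r'\})$. The prize collected by $F$ is then a constant minus $\mathrm{cost}(\hat P,F)$.

*Proof of Theorem 2.* By Lemma 5, it suffices to find at most $k$ centers whose cost on $\hat P$ is at most $e^\varepsilon\,\mathrm{cost}(\hat P,\hat F)$. Let $A$ be as in Lemma 8.

If $k\ge\varepsilon^{-2d}$, we use Lemma 8. Here $A\le k^\nu$ with $\nu=(1+\frac1{2d})\frac{d-1}{d+1}<1-\frac1d$. Hence $A\le W$ and $A\log k=O(W)$.

If $k<\varepsilon^{-2d}$, then $\log k=O(\log(1/\delta))$, and time $M^{O(W)}$ suffices. For $d=2$ we use Proposition 9. For $d\ge3$ we use Lemma 8 if $W<k$, and exhaustive search if $W=k$.

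In both cases the time after preprocessing is $(1/\delta)^{O(W)}(k\log n)^{O(E)}$ for some $E\in\{A,W\}$ with $1\le E\le k$ and $k^E\le(1/\delta)^{O(W)}$. This bound also absorbs the term $M^{O(1)}$ of Lemma 5. If $\log n\le k^2$, it is $(1/\delta)^{O(W)}$. Otherwise $(\log n)^{O(E)}\le(\log n)^{O(\sqrt{\log n})}=O(\sqrt n)$, and the inequality $xy\le x^2+y^2$ bounds the time by $(1/\delta)^{O(W)}+O(n)$. ∎

## 3 Lower Bounds

### 3.1 Constant Accuracy

*Proof of Theorem 3(a).* Running a $(1+\varepsilon_0,1+\varepsilon_0)$-approximation on a geometric sequence of radii between $\varrho/2$ and $\varrho$ approximates $k$-Center within $(1+\varepsilon_0)^2$. So the planar case follows from Proposition 1.

For $d\ge3$ we combine the reduction of Feder and Greene [12] with a grid embedding. Under ETH, Vertex Cover on graphs $G$ with $m$ edges and maximum degree three has no $2^{o(m)}$-time algorithm. By [5, Theorem 26], a graph with $m$ edges and no isolated vertices is a minor of the $d$-dimensional grid of side $O(m^{1/(d-1)})$. As $G$ has maximum degree three, the grid contains a subdivision of $G$.

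Scale the grid by 10. On each path representing an edge of $G$, cut one grid edge into 11 equal pieces and every other grid edge into 10. In the resulting graph $G'$, each edge of $G$ has been subdivided an even number of times. Every two subdivisions raise the vertex cover number by exactly one, so it suffices to solve Vertex Cover on $G'$.

Let $P$ consist of the midpoints of the edges of $G'$, and let $r=1/2$. A vertex cover of size $k$ gives $\mathrm{OPT}_r=0$. Conversely, midpoints of disjoint edges are at distance at least $15/11>4/3$. Since $G'$ has no triangles, the edges whose midpoints lie in one ball of radius $2/3$ share a vertex. Thus a $(4/3,4/3)$-approximation decides whether $G'$ has a vertex cover of size $k$. Since $k=O(m^{d/(d-1)})$, the bound follows. ∎

### 3.2 Routing by Moves

From now on $d\ge3$ and $D=d-1$. Write $[a]=\{0,\dots,a-1\}$.

A *configuration* places labeled tokens at points of $\mathbb R^D$ with pairwise distances at least $1/2$. Two configurations $(x_i)$ and $(x_i')$ form a *$\Lambda$-move* if there are *potentials* $\alpha_i,\alpha_i'\in[-\Lambda,\Lambda]$ such that
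$$\|x_i-x_i'\|^2=\alpha_i+\alpha_i',\qquad\|x_i-x_j'\|^2\ge\alpha_i+\alpha_j'+\tfrac18\quad(i\ne j). \tag{5}$$
The reverse of a move is a move. We use two kinds of moves.

**Small steps.** If every token travels at most $1/8$, take $\alpha_i=\|x_i-x_i'\|^2\le1/64$ and $\alpha_i'=0$. Then (5) holds, because $\|x_i-x_j'\|\ge3/8$ for $i\ne j$.

**Expansions.** Let $\psi$ be convex, let $v_i$ be a subgradient of $\psi$ at $x_i$, and let $x_i'=x_i+v_i$. Take $\alpha_i=-2\psi(x_i)$ and $\alpha_i'=2\psi(x_i)+\|v_i\|^2$. Then
$$\|x_i-x_j'\|^2-\alpha_i-\alpha_j'=\|x_i-x_j\|^2+2\big(\psi(x_i)-\psi(x_j)-\langle v_j,x_i-x_j\rangle\big).$$
This vanishes for $i=j$ and is at least $1/4$ otherwise. We need two special cases.

- Doubling one coordinate is an expansion. Here $\psi$ is half the square of that coordinate.
- Translating a set of tokens by $v$ is an expansion if, for some $a$, we have $\langle v,x\rangle\ge a$ on these tokens and $\langle v,x\rangle\le a$ on the others. Here $\psi(x)=\max\{0,\langle v,x\rangle-a\}$.

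Let $b=2^q\ge2$. A *box* is a set $[b_1]\times\dots\times[b_D]$ with all $b_j\in\{b,2b\}$. A *switch* fixes one bit of one coordinate and exchanges some of the pairs of points that differ only in that bit.

**Lemma 10.** *There is a constant $C$ such that every switch of a box can be carried out by $O(q)$ many $Cb^2$-moves, with all tokens staying within distance $Cb$ of the origin.*

*Proof.* By symmetry, the bit belongs to the first coordinate $x$. We also use the second coordinate $y$, which exists because $d\ge3$. The other coordinates never change.

First suppose that the bit is the lowest bit of $x$. In each pair to be exchanged, increase the $y$-coordinate of the left token by $1/2$. Then let the two tokens exchange their $x$-coordinates, and lower the raised token again. All distances stay at least $1/2$, so $O(1)$ small steps suffice.

For the other bits we use the perfect shuffle
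$$(x,y)\mapsto\Big(\big(2x+(y\bmod2)\big)\bmod b_1,\ \ \lfloor y/2\rfloor+\tfrac{b_2}2\lfloor2x/b_1\rfloor\Big).$$
It permutes the $O(q)$ bits of $x$ and $y$ in a single cycle. We can therefore bring the required bit to the lowest position of $x$, switch there, and undo the shuffles. It remains to carry out one shuffle in $O(1)$ moves.

1. Double $x$.
2. Move every token with odd $y$ by $(1,0)$ and then by $(0,-1)$, in small steps.
3. Halve $y$, which is the reverse of a doubling. The tokens now occupy $Y=[b_1]\times[b_2/2]$ and $Y+(b_1,0)$.
4. Carry the second part to $Y+(0,b_2/2)$, keeping the first part fixed.

For the last step, suppose that the second part is at $Y+u$. Translating it by $v$ is an expansion whenever $\langle v,u\rangle\ge b_1|v_1|+\frac{b_2}2|v_2|$. This condition holds for each arrow in the chain of offsets
$$(b_1,0)\to(6b,0)\to(12b,12b)\leftarrow(0,6b)\leftarrow(0,b_2/2).$$
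So step 4 consists of two expansions and two reversed expansions. All coordinates are $O(b)$ and all potentials are $O(b^2)$. ∎

For a sufficiently large integer constant $J$, let
$$\Gamma=\{Jbz+x:\ z\in[N]^D,\ x\in[b]^D\}.$$
The points with a common $z$ form a *block*.

**Lemma 11.** *Every permutation of $\Gamma$ can be carried out by $L=O((N+q)q)$ many $O(b^2)$-moves. The moves and their potentials are rational and can be computed in time polynomial in $|\Gamma|$.*

*Proof.* We recall a standard decomposition [2, 4]. A permutation of a product $U\times V$ defines a $|U|$-regular bipartite multigraph on two copies of $V$, with one edge for each token. Color its edges properly with the elements of $U$, by König's theorem. Each token now changes its $U$-coordinate to its color, then corrects its $V$-coordinate, and then corrects its $U$-coordinate. Each of these three phases is a permutation.

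Identify $\Gamma$ with $[N]^D\times\{0,1\}^{Dq}$, and apply the decomposition recursively to the middle phase, separately for each color. We obtain $O(q)$ permutations that change only one bit and $O(1)$ permutations that change only one coordinate $z_j$.

A permutation of the first kind is a switch in every block, so Lemma 10 applies. By odd-even transposition sorting, a permutation of the second kind splits into $N$ rounds. Each round exchanges some tokens with equal $x$ within disjoint pairs of blocks $z$ and $z+e_j$. In each pair, slide the second block next to the first by $J-1$ translations of length $b$. These are reversed expansions with potentials at most $3Jb^2$ in absolute value. The two blocks now form a box, in which the round is a switch. Apply Lemma 10 and slide the block back.

Finally, the groups (single blocks or pairs) can move simultaneously, with idle groups making trivial small steps. A group stays within distance $Cb$ of the point $Jbz$, or of the segment from $Jbz$ to $Jb(z+e_j)$. So the regions used by different groups are at distance at least $(J-2C)b$. If $J$ is large enough that $(J-2C)^2\ge2\max\{C,3J\}+1$, then (5) also holds for tokens of different groups. ∎

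### 3.3 The Reduction

Let $\mathrm{uncut}(G)$ be the least number of edges left uncut by a bipartition of $G$. Dinur's PCP of quasi-linear size, followed by the linear-size gap-preserving reductions of Papadimitriou and Yannakakis, gives the following standard fact.

**Proposition 12** ([10, 22]). *Assuming ETH, there are constants $\Delta$, $c_0$ and $\xi>0$ such that no $2^{O(m/\log^{c_0}m)}$-time algorithm estimates $\mathrm{uncut}(G)$ within additive error $\xi m$ on graphs with $m$ edges and maximum degree at most $\Delta$.*

Fix such a graph $G$, without isolated vertices. Let $s$ be the least power of two with $s^D\ge8m$. Write $s=Nb$, where $N$ and $b\ge4\Delta$ are powers of two to be chosen later. Then $|\Gamma|=s^D$.

**The permutation.** Give each vertex $v$ a *row* of $2\deg(v)-1$ consecutive points on an axis-parallel line of a block. Greedy packing makes the rows disjoint, since each has at most $b/2$ points and their total size is at most $|\Gamma|/2$. Give each edge a pair of points of $\Gamma$ at distance one, with distinct edges receiving disjoint pairs.

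Match the odd positions in the row of $v$ with the edges at $v$. Choose a permutation of $\Gamma$ that sends the two tokens matched with each edge to the pair of that edge. Apply Lemma 11, with $L\ge1$. Let $H=\Theta(b)$ be an integer such that $H^2$ bounds the absolute values of all potentials, and put $r=1/(400H)$.

**Sites and links.** For $\ell=0,\dots,L$, place the $\ell$-th configuration in the horizontal hyperplane of $\mathbb R^d$ at height $4H\ell$. Its points are called *sites*. Consider one move, with heights shifted to $0$ and $4H$. Define
$$\rho_i=H+\frac{\alpha_i}{8H},\qquad\rho_i'=H+\frac{\alpha_i'}{8H},\qquad p_i=(x_i,\rho_i),\qquad p_i'=(x_i',4H-\rho_i').$$
The radii $\rho_i$ and $\rho_i'$ lie in $[7H/8,9H/8]$, and
$$\|p_i-p_j'\|^2-(\rho_i+\rho_j')^2=\|x_i-x_j'\|^2-\alpha_i-\alpha_j'. \tag{6}$$
By (5), the balls $B(p_i,\rho_i)$ and $B(p_i',\rho_i')$ touch in a single point $c_i$, which we also make a site. Its height lies in $[7H/8,25H/8]$. We call $p_i$ a *link* of radius $\rho_i$ joining the sites $(x_i,0)$ and $c_i$. Likewise, $p_i'$ is a link of radius $\rho_i'$ joining $c_i$ and $(x_i',4H)$.

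Each token thus traces a polygonal *wire* that alternates between sites and links and bends only at links. Let $a_u$ be the upward unit direction of the wire at the site $u$.

We add *end links* of radius $\sqrt{H^2+1/4}$. Every two consecutive sites of a row in the first configuration are joined by a *bottom link*, placed at distance $H$ below their midpoint. The pair of each edge in the last configuration is joined by a *top link*, placed at distance $H$ above its midpoint. Write $\rho_p$ for the radius of a link $p$.

**Claim 13.** *A link $p$ is at distance $\rho_p$ from its two sites and at distance at least $\rho_p+10r$ from every other site. Distinct sites are at distance at least $10r$.*

*Proof.* The choice of $r$ gives $\sqrt{\rho^2+1/8}\ge\rho+10r$ for all $0\le\rho\le9H/4$.

Consider the link $p_i$, and let $j\ne i$. The site $(x_j,0)$ has squared distance at least $\rho_i^2+1/4$ from $p_i$. By (5) and (6),
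$$\|p_i-c_j\|\ge\|p_i-p_j'\|-\rho_j'\ge\rho_i+10r.$$
The remaining sites have height at least $4H$ or at most $-7H/8$, so they are far enough from $p_i$. The link $p_i'$ is symmetric.

For an end link $p$, the other sites of the adjacent configuration have integer coordinates, so their squared distance from $p$ is at least $\rho_p^2+1$. All remaining sites are at distance at least $15H/8$.

For the second assertion, take a link $p$ adjacent to the site $u$ on its wire. The two sites of $p$ differ in height by at least $7H/8$. Any other site $v$ satisfies $\|v-u\|\ge\|v-p\|-\rho_p\ge10r$. ∎

**The encoded objective.** Give top links weight $\omega_p=1$ and all other links weight $\omega_p=\Delta$. For a site $u$ of a link $p$, let $\chi_{pu}\in\{\pm1\}$ be the sign of $\langle u-p,a_u\rangle$. For a real vector $t$ indexed by the sites, define
$$\Phi(t)=\sum_{p\text{ joining }u,v}\omega_p\big(2-|\chi_{pu}t_u-\chi_{pv}t_v|\big).$$

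**Claim 14.** *The minimum of $\Phi$ over vectors with entries in $[-1,1]$ is $2\,\mathrm{uncut}(G)$, and it is attained at a vector with entries $\pm1$.*

*Proof.* Since $\Phi$ is concave, it suffices to consider entries $\pm1$. A link on a wire then contributes zero if $t_u=t_v$, and an end link contributes zero if $t_u\ne t_v$. Otherwise the link is *violated* and contributes $2\omega_p$.

Viewed as edges on the sites, the links other than the top links form a forest. Each tree meets at most $\Delta$ top links. If a tree contains a violated link, reassign its signs so that it contains none. This saves at least $2\Delta$ and costs at most $2\Delta$.

When no tree contains a violated link, the wires at the odd positions of each row carry a common sign. These signs can be chosen freely for each vertex of $G$, and the violated top links are exactly the uncut edges. ∎

**The instance.** The number of sites is
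$$k_0=(2L+1)s^D=O(mN\log^2m).$$
Given $k\ge k_0$ and $\varepsilon\le1/2$, add $k-k_0$ dummy sites at distance at least $10H$ from each other and from the rest of the construction. The multiset $P$ consists of:

- $2\omega_p$ copies of each link $p$;
- $\omega_p$ copies of the *counterweight* $u+3r\chi_{pu}a_u$, for each link $p$ and each of its two sites $u$;
- $\lceil C'kH/(\varepsilon r)\rceil$ copies of each site, including the dummy sites, where $C'$ is a large constant.

Let $P_0$ consist of the first two kinds of points, so that $|P_0|=O(k_0)$. All coordinates are rational, and $n$ is polynomial in $k/\varepsilon$.

**Lemma 15.** *From a $(1+\varepsilon,1+\varepsilon)$-approximation for $(P,k,r)$ one can estimate $\mathrm{uncut}(G)$ in polynomial time within additive error $O(m/H+\varepsilon k_0H^2)$.*

*Proof.* First consider a solution $F$ with one center $u+\zeta_u$ for each site $u$, where $\|\zeta_u\|\le2r$. For the sites on wires put $t_u=\langle\zeta_u,a_u\rangle/r$. By Claim 13, a link is served by the center of one of its two sites. A counterweight of $u$ is within $5r$ of $u+\zeta_u$ and at least $5r$ from every other center.

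Let $u$ be a site of a link $p$, and put $y_u=\chi_{pu}t_u$. The unit vector $(u-p)/\rho_p$ equals $\chi_{pu}a_u$ if $p$ lies on a wire, and it is within $1/H$ of $\chi_{pu}a_u$ if $p$ is an end link. Projecting onto these unit vectors gives the following bounds on distances from $u+\zeta_u$.

- The distance to the counterweight of $p$ at $u$ is at least $3r-ry_u$.
- The distance to $p$ is at least $\rho_p+ry_u$, up to an error $O(r/H)$ that occurs only for end links.

If $\zeta_u=\pm ra_u$, both bounds are equalities, again up to $O(r/H)$ for end links. For end links this uses
$$\|u+\zeta-p\|\le\rho_p+\frac{\langle\zeta,u-p\rangle}{\rho_p}+\frac{\|\zeta\|^2}{2\rho_p}.$$

Subtract $r$ from each of these bounds and add them over the copies of a link $p$ joining $u,v$ and of its two counterweights. The result is
$$2\omega_p\big(\rho_p+r\min\{y_u,y_v\}-r\big)+\omega_p(2r-ry_u)+\omega_p(2r-ry_v)=2\omega_p\rho_p+r\omega_p\big(2-|y_u-y_v|\big).$$
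Put $Z_0=2\sum_p\omega_p\rho_p$. There are $O(m)$ end links, so
$$\sum_{x\in P_0}\big(\mathrm{dist}(x,F)-r\big)\ge Z_0+r\Phi(t)-O(rm/H). \tag{7}$$

Now choose $\zeta_u=rt_ua_u$ for a minimizer $t$ with entries $\pm1$ from Claim 14, and put a center on each dummy site. The copies of the sites then cost nothing, and the equality case gives
$$\mathrm{OPT}_r\le Z_0+2r\,\mathrm{uncut}(G)+O(rm/H)=O(k_0H). \tag{8}$$

Let $F$ be a $(1+\varepsilon,1+\varepsilon)$-approximation. Every site has a center within distance $(1+2\varepsilon)r\le2r$, since otherwise its copies alone would cost more than $C'kH>2\,\mathrm{OPT}_r$. The $k$ sites are at pairwise distance at least $10r$. Hence $F$ has the form considered above, with $|t_u|\le1+2\varepsilon$.

Truncate the entries of $t$ to $[-1,1]$, obtaining $\bar t$. This changes $\Phi$ by $O(\varepsilon k_0)$. By (7),
$$(1+\varepsilon)\mathrm{OPT}_r\ge\mathrm{cost}_{(1+\varepsilon)r}(P,F)\ge Z_0+r\Phi(\bar t)-O(rm/H+\varepsilon rk_0).$$
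Combining this with (8), Claim 14 and $r=1/(400H)$, we obtain
$$2\,\mathrm{uncut}(G)\le\Phi(\bar t)\le2\,\mathrm{uncut}(G)+O(m/H+\varepsilon k_0H^2).$$
We output $\Phi(\bar t)/2$. ∎

Coinciding points are not essential. Perturbing each point by at most $\varepsilon r/n$ changes every cost by at most $\varepsilon r$, which the error terms absorb.

*Proof of Theorem 3(b).* Let $\mu=\min\{1,(1+\theta)\frac{d-1}{d+1}\}$. Since $\theta\ge1/d$, we have $W=\Theta(k^\mu)$ and $\mu\le\theta(d-1)$. Given $G$, put
$$k=\big\lceil(m\log^{4d}m)^{1/\mu}\big\rceil,\qquad\varepsilon=k^{-\theta}.$$
Recall that $s=\Theta(m^{1/(d-1)})$. The three upper bounds on $\mu$ give, respectively,
$$k\ge m\log^{4d}m,\qquad k/\varepsilon=\Omega(ms^2\log^{4d}m),\qquad1/\varepsilon=\Omega(s\log^4m). \tag{9}$$

Let $N$ be the least power of two that is at least $\max\{1,\varepsilon s^2\log^3m\}$. The last bound in (9) gives $b=s/N=\Omega(\log m)$. The first two give
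$$k_0=O(m\log^2m+\varepsilon ms^2\log^5m)=o(k).$$
So the construction applies for large $m$, and it has size polynomial in $m$. The error in Lemma 15 is
$$O\big(m/b+\varepsilon ms^2\log^2m/N\big)=O(m/\log m),$$
which is eventually below $\xi m$. Since $W=\Theta(m\log^{4d}m)$, an algorithm as in the statement with $c=4d+c_0$ would contradict Proposition 12. ∎

## 4 Conclusion and Future Directions

In every fixed dimension, Hybrid $k$-Clustering has a deterministic bicriteria approximation scheme whose exponent is that of $k$-Center as long as $\varepsilon\ge k^{-1/d}$. For $d\ge3$ the exponent then grows as $(k/\varepsilon)^{(d-1)/(d+1)}$ until it reaches $k$, and under ETH this growth is unavoidable.

Several questions remain. For nonconstant $\varepsilon$, our bounds leave a factor polylogarithmic in $1/\varepsilon$ in the exponent. Our constants depend on $d$, so Theorem 2 does not replace the scheme of [15] when the dimension is unbounded. Finally, the proof of Theorem 3(b) uses a positive radius to hold centers in place at no cost. We do not know whether continuous $k$-Median is equally hard in the middle regime, or whether the hybrid objective is strictly harder there than both problems it generalizes.
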